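\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\hG}{\hat{\mathcal G}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\kS}{\mathfrak S}
\newcommand{\kA}{\mathfrak A}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\lev}{lev}
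\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The Entropy Formula for the Quenched Point-to-Point Free Energy:\\ Minimal Hypotheses and Existence of Maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rassoul-Agha and Sepp\"al\"ainen expressed the quenched point-to-point free energy of a random walk in a random potential on $\Z^d$ as a supremum of energy minus entropy. They assumed a directed walk, an i.i.d.\ environment, and a local potential with more than $d$ moments. We prove the formula for every finite step set, every ergodic environment and every integrable potential. The moment exponent one cannot be lowered. For local potentials in i.i.d.\ environments no moment is needed at all, unless the walk is confined to a line. We also obtain the dual formula in terms of correctors. With its help we show that, for a directed polymer, the supremum over measures is attained if and only if weak disorder holds.
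\end{abstract}

\section{Introduction}

The quenched free energy of a random walk in a random potential (RWRP) is a subadditive limit, and variational formulas are among the few general descriptions of its value. The main result of Rassoul-Agha and Sepp\"al\"ainen \cite{RS} is such a formula for the point-to-point model. It balances the energy collected by the walk against an entropy of the environment seen from the walk. We ask which hypotheses the formula needs, and when its supremum is attained.

\medskip
\noindent{\bf The RWRP model and its entropy.}
Let $\cR\subset\Z^d$ be a finite set of steps, with convex hull $\cU$ and generated group $\cG$. Under $P$, with expectation $E$, the walk $X_n=Z_1+\dots+Z_n$ has independent steps, uniform on $\cR$. The environment $\w$ comes from a probability space $(\Omega,\kS,\P)$ on which $\cG$ acts by measure-preserving maps $T_x$. A \emph{potential} is a measurable function $g:\Omega\times\cR^\ell\to\R$, where $\ell\ge1$. The point-to-point partition function is
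\[
\cZ_n(x)=E\Big[e^{\sum_{k=0}^{n-1}g(T_{X_k}\w,\,Z_{k+1,k+\ell})}\mathbf 1\{X_n=x\}\Big].
\]
The environment is \emph{i.i.d.}\ if $\P$ is a shift-invariant product measure on $\Omega=\Gamma^{\Z^d}$ and $(T_x\w)_y=\w_{x+y}$. In that case $g$ is \emph{local} if it depends on finitely many coordinates. The walk is \emph{directed} if $0\notin\cU$.

A \emph{kernel} $q$ moves $\eta=(\w,z_{1,\ell})$ to $(T_{z_1}\w,(z_{2,\ell},z))$ with probability $q(\eta,z)$. For a probability measure $\mu$ on $\Omega\times\cR^\ell$ with $\Omega$-marginal $\mu_0$, set
\[
H(\mu,q)=\int\sum_{z\in\cR}q(\eta,z)\log\big(|\cR|\,q(\eta,z)\big)\,\mu(d\eta)\ \in[0,\log|\cR|].
\]
If $\mu_0\ll\P$, the entropy $H_\ell(\mu)$ is the infimum of $H(\mu,q)$ over kernels that fix $\mu$. It is $\infty$ if $\mu_0\not\ll\P$ or if there is no such kernel. Since conditional Shannon entropy is concave in the joint law, $H_\ell$ is convex.

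\medskip
\noindent{\bf Overview of the paper.}
Let $\Lambda_\ell(g,\zeta)$ be the limit of $n^{-1}\log\cZ_n(x_n)$ when $x_n/n\to\zeta\in\cU$. The formula in question is
\begin{equation}\label{main}
\Lambda_\ell(g,\zeta)=\sup\big\{E^\mu[g\wedge c]-H_\ell(\mu):\ E^\mu[Z_1]=\zeta,\ c>0\big\}.
\end{equation}
Theorem 5.3 of \cite{RS} proves it for a directed walk, an i.i.d.\ environment with $\Gamma$ separable metric, and a local $g\in L^p$ with $p>d$.

Let $\cU_0$ be the face of $\cU$ with $\zeta\in\ri\cU_0$, and let $\cR_0=\cR\cap\cU_0$. For $\zeta\in\ri\cU$ this is just $\cR_0=\cR$. We work under either of two hypotheses.
\begin{itemize}
\item[(E)] $\P$ is ergodic under $\{T_z:z\in\cR_0\}$, and $g^-\in L^1$.
\item[(I)] The environment is i.i.d., $g$ is local, and $\cR_0$ contains two linearly independent vectors.
\end{itemize}
Hypothesis (E) involves no mixing, directedness, locality or topology, and it holds for all $\zeta\in\cU$ in the setting of \cite[Theorem 5.3]{RS}. Hypothesis (I) involves no moment.

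Section \ref{s:ex} constructs the limit. It holds in probability, and for each fixed $\zeta$ almost surely if $g\in L^1$. Our main result, Theorem \ref{t:main} in Section \ref{s:ent}, is that \eqref{main} holds under (E) or (I). Remark \ref{r:sharp} shows that $L^1$ cannot be replaced by $\bigcap_{p<1}L^p$ in (E), and that the last condition in (I) cannot be dropped.

The theorem of \cite{RS} has a second form, with the lower semicontinuous regularization of $H_\ell$. Section \ref{s:tr} removes the $L^p$ assumption from that form too. Section \ref{s:cor} proves the dual formula in terms of correctors for $\ell=1$ and $g\in L^1$. Section \ref{s:max} treats directed polymers in every dimension and at every temperature: the supremum in \eqref{main} is attained exactly in weak disorder (Theorem \ref{t:max}).

\medskip
\noindent{\bf Literature and past results.}
Formulas of this type descend from \cite{KRV,Ros}. The point-to-level version was proved in \cite{RSY13} for potentials in a class $\mathcal L$, which trades moments against mixing. For a general ergodic environment in $d\ge2$ the standard way to verify $g\in\mathcal L$ is to assume $g$ bounded. The preprint version of \cite{RS} treats the point-to-point formula for compact metric $\Omega$ within this class. Zero-temperature versions are in \cite{GRS}, where the point-to-point formula is again stated for directed i.i.d.\ $L^{d+\e}$ models. Formulas based on empirical weight distributions in i.i.d.\ models appear in \cite{Bates,Gatea}. Correctors and Busemann functions are constructed under conditions of type $\mathcal L$ in \cite{RSY17a,JNR,GJR}.

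The proof in \cite{RS} passes through the point-to-level free energy and large deviations. That route is closed for integrable potentials (Remark \ref{r:sharp}(iii)), so we argue directly. Class $\mathcal L$ does give almost sure limits simultaneously for all $\zeta$, which we do not claim.

Moment-free limits in probability are known for undirected nearest-neighbor i.i.d.\ models \cite{CD,Mou}. We borrow from \cite{CD} the idea of moving the endpoints to good locations, and we find such locations with the Lipschitz percolation argument of \cite{DDGHS}. Theorem \ref{t:tr}(a) is an analogue of the truncation theorem of \cite{CK}.

Maximizers of \eqref{main} were identified in the $L^2$ region in \cite[Section 6]{RS}, using Markov chains from \cite{CY,Yil}; see also \cite[Example 7.7]{GRS}. Article \cite{RSY17b} studies the related contraction problem for walks in dynamic environments, and \cite{RSY17a} characterizes weak disorder through minimizers of a formula for the \emph{annealed} free energy. To our knowledge, attainment in \eqref{main} had not been decided in strong disorder.

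\medskip
\noindent{\bf Notation and conventions.}
We write $z_{i,j}=(z_i,\dots,z_j)$, $|\cdot|$ for the maximum norm and $M=\max_{z\in\cR}|z|$. The statement $g\in L^p$ means $g(\cdot,z_{1,\ell})\in L^p(\P)$ for all $z_{1,\ell}$. Expectation under $\P$ is $\E$, and $\mathbf P$, $\mathbf E$ refer to joint laws of an environment and a path.

We use two classical theorems. \emph{Kingman} \cite{Kin}: if $\tau$ preserves a probability measure, $f_{m+n}\ge f_m+f_n\circ\tau^m$ and $f_1^-\in L^1$, then $f_n/n$ converges a.s.\ to a $\tau$-invariant limit in $(-\infty,\infty]$ with mean $\sup_n\E f_n/n$. \emph{Koml\'os} \cite{Kom}: an $L^1$-bounded sequence has a subsequence whose Ces\`aro means converge a.s.\ to an integrable function.

\section{Existence of the quenched point-to-point free energy}\label{s:ex}

In this section and the next two, a face $\cU_0$ is fixed and (E) or (I) holds. In both cases $\P$ is ergodic under $\{T_z:z\in\cR_0\}$.

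\begin{theorem}\label{t:ex}
There is a nonrandom concave function $\Lambda_\ell(g,\cdot)$ on $\ri\cU_0$, either real-valued or identically $+\infty$, with the following properties. Let $x_n$ be a sum of $n$ elements of $\cR_0$, and suppose $x_n/n\to\zeta\in\ri\cU_0$.

{\rm(a)} $n^{-1}\log\cZ_n(x_n)\to\Lambda_\ell(g,\zeta)$ in $\P$-probability.

{\rm(b)} Under {\rm(E)},
\begin{equation}\label{fatou}
\Lambda_\ell(g,\zeta)\le\liminf_{n\to\infty}n^{-1}\E\log\cZ_n(x_n).
\end{equation}
If also $g\in L^1$ and $x_n-n\zeta$ is bounded, the convergence in {\rm(a)} is almost sure.
\end{theorem}

We work in space-time. Write $\hat\xi=(\xi,1)$ and $T_{(x,n)}=T_x$. Let $\hG$ be the group and $\cS\ni0$ the semigroup generated by $\{\hat z:z\in\cR_0\}$. The cone $\cC=\{t\hat\xi:t>0,\ \xi\in\ri\cU_0\}$ consists of the strictly positive combinations of these vectors. It is open in its linear span, and $\B(y,\delta)$ denotes a closed ball in that span.

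A path from $0$ to $y=(x,n)\in\cS$ uses only steps in $\cR_0$. Define
\[
G(0,y)=\log\sum_{x_{0,n}:\,x_0=0,\,x_n=x}|\cR|^{-n}\exp\Big\{\min_{z_{n+1,n+\ell-1}}\ \sum_{k=0}^{n-1}g(T_{x_k}\w,z_{k+1,k+\ell})\Big\},
\]
where the minimum runs over continuations in $\cR^{\ell-1}$. Put $G(0,y)=-\infty$ for $y\notin\cS$, and $G(y,y')=G(0,y'-y)\circ T_y$. Concatenation of paths gives
\begin{equation}\label{super}
G(y,y'')\ge G(y,y')+G(y',y'').
\end{equation}
Only $\ell-1$ terms depend on the continuation, so
\begin{equation}\label{A}
0\le\log\cZ_n(x)-G(0,(x,n))\le A\circ T_x,\qquad A=2(\ell-1)\max_{u\in\cG,\,|u|\le M\ell}\ \max_{z_{1,\ell}}|g(T_u\w,z_{1,\ell})|.
\end{equation}
Let $G^c$ denote $G$ for the potential $g\wedge c$.

\begin{definition}
A vector $v\in\cS\cap\cC$ is \emph{regular} if there is a measurable $\psi:\Omega\to\hG$, with time coordinate zero, such that the points $Y_m=mv+\psi\circ T_{mv}$, $m\in\Z$, satisfy $\E G^0(Y_0,Y_1)>-\infty$.
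\end{definition}

\begin{lemma}\label{l:dense}
The rays through regular vectors are dense in $\cC$.
\end{lemma}

\begin{proof}
Under (E) every $v\in\cS\cap\cC$ is regular, with $\psi=0$.

Assume (I). Let $v=\sum_{z\in\cR_0}a_z\hat z$ with integers $a_z\ge1$ and with spatial part $v'\ne0$. Such vectors give a dense set of rays. Some difference $z-z'$ of points of $\cR_0$ is not a multiple of $v'$, since otherwise $\cR_0\subset\R v'$. With $w=\hat z-\hat z'$ we have $v\pm w\in\cS$.

Call $(m,i)\in\Z^2$ \emph{open} if $G^0(y,y+v+sw)\ge-b$ for $y=mv+iw$ and all $s\in\{-1,0,1\}$. This percolation has a finite range of dependence that does not depend on $b$. Hence any $j$ distinct sites are all closed with probability at most $\e^j$, where $\e=\e(b)\to0$ as $b\to\infty$. Fix $b$ with $3\sqrt\e<1$.

Allow moves from $(m,i)$ to $(m\pm1,i-1)$, and also to $(m,i+1)$ if $(m,i)$ is closed. Let $\phi(m)\ge0$ be the supremum of those $i$ for which $(m,i)$ can be reached from $\Z\times\{0\}$. A self-avoiding sequence of $N$ moves from this axis to $(m,i)$, $i\ge0$, has $N\ge i$ and contains at least $N/2$ closed sites. Since $\sum_{i\ge0}\sum_{N\ge i}3^N\e^{N/2}<\infty$, each $\phi(m)$ is a.s.\ finite. By maximality $(m,\phi(m))$ is open and $|\phi(m+1)-\phi(m)|\le1$. Also $\phi(m)=\phi(0)\circ T_{mv}$. So $\psi=\phi(0)w$ gives $G^0(Y_0,Y_1)\ge-b$.
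\end{proof}

\begin{lemma}\label{l:ray}
If $v$ is regular, then $m^{-1}G(0,mv)$ converges in probability to the constant
\[
\gamma(v)=\sup_{m\ge1}m^{-1}\E G(Y_0,Y_m)\in(-\infty,\infty].
\]
\end{lemma}

\begin{proof}
By Kingman's theorem $m^{-1}G(Y_0,Y_m)$ converges a.s.\ to a $T_v$-invariant limit $L$ with mean $\gamma(v)$. For $y\in\hG$ and $m>2j$,
\begin{align*}
G(y,y+mv)&\ge G(y,Y_j)+G(Y_j,Y_{m-j})+G(Y_{-j},y)\circ T_{mv},\\
G(Y_{-j},Y_{m+j})&\ge G(Y_{-j},y)+G(y,y+mv)+G(y,Y_j)\circ T_{mv}.
\end{align*}
By Lemma \ref{l:lat}, $G(y,Y_j)$ and $G(Y_{-j},y)$ are finite with probability tending to one as $j\to\infty$. Letting $m\to\infty$ and then $j\to\infty$ shows that $m^{-1}G(y,y+mv)\to L$ in probability. Comparing with $y=0$ gives $L\circ T_y=L$, so $L$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
Part (a). For $y\in\cC$ set
\begin{equation}\label{Lam}
\Lambda(y)=\sup\sum_it_i\gamma(v_i),
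\end{equation}
where the supremum is over finite representations $y=\sum_it_iv_i$ with $t_i>0$ and regular $v_i$ that span the linear span of $\cC$. These exist by Lemma \ref{l:dense}. The function $\Lambda>-\infty$ is homogeneous and superadditive. Therefore it is identically $+\infty$, or else finite, concave and continuous on $\cC$.

We claim that $n^{-1}G(0,y_n)\to\Lambda(y)$ in probability whenever $y_n\in\hG$ and $y_n/n\to y\in\cC$. Given a representation of $y$, Lemma \ref{l:lat} writes $y_n=s_n+\sum_im_{i,n}v_i$ with $m_{i,n}/n\to t_i$ and $s_n$ in a finite subset of $\cS$. Then \eqref{super}, stationarity and Lemma \ref{l:ray} give the lower bound.

For the upper bound let $\Lambda$ be finite. Take a regular $v$ and $t>0$ with $tv-y\in\cC$, and let $m=\lfloor nt\rfloor$. Since $G(0,y_n)\le G(0,mv)-G(y_n,mv)$, the upper limit in probability is at most $t\gamma(v)-\Lambda(tv-y)$. From $\Lambda(tv+\e y)\ge t\gamma(v)+\e\Lambda(y)$ and continuity we get $t\gamma(v)\le\Lambda(tv)$. Let $tv\to2y$. The bound becomes $\Lambda(2y)-\Lambda(y)=\Lambda(y)$, which proves the claim.

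By \eqref{A}, part (a) holds with $\Lambda_\ell(g,\zeta)=\Lambda(\hat\zeta)$. If $\Lambda$ is finite, a subsequence argument turns the claim into
\begin{equation}\label{unif}
\max_{y\in nK\cap\hG}\P\big\{|G(0,y)-\Lambda(y)|>\e n\big\}\to0\qquad\text{for compact }K\subset\cC\text{ and }\e>0.
\end{equation}

Part (b). Keeping a single path shows that the negative parts of $n^{-1}\log\cZ_n(x_n)$ are uniformly integrable. So \eqref{fatou} follows from Fatou's lemma.

Now write $\zeta=\sum_{z\in\cR_0}\beta_zz$ as a convex combination. For $u\in[0,1)^{\cR_0}$ let $y_n(u)=\sum_z\lfloor u_z+n\beta_z\rfloor\hat z$. The map $(\w,u)\mapsto(T_{y_1(u)}\w,\,u+\beta\bmod1)$ preserves the product of $\P$ and Lebesgue measure, and $G(0,y_n(u))$ is superadditive for it. By Kingman's theorem we can fix $u$ such that $n^{-1}G(0,y_n)$ converges $\P$-a.s. The limit is $\Lambda(\hat\zeta)$ by the claim above.

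By Lemma \ref{l:lat} there is a fixed $j$ such that $(x_n,n)-y_{n-j}$ and $y_{n+j}-(x_n,n)$ stay in a finite subset of $\cS$. The corresponding values of $G$, and $A\circ T_{x_n}$, are shifts of finitely many integrable functions. By Borel--Cantelli they are a.s.\ $o(n)$. Thus $G(0,y_{n-j})-o(n)\le\log\cZ_n(x_n)\le G(0,y_{n+j})+o(n)$.
\end{proof}

\section{Entropy representation of the free energy}\label{s:ent}

\begin{theorem}\label{t:main}
Assume {\rm(E)} or {\rm(I)}. Then formula \eqref{main} holds for every $\zeta\in\ri\cU_0$.
\end{theorem}

\begin{remark}[Zero temperature]
A finite entropy is at most $\log|\cR|$. Applying the theorem to $\beta g$ and letting $\beta\to\infty$ therefore identifies the last-passage constant as $\sup E^\mu[g\wedge c]$, over $c>0$ and $\mu$ with $H_\ell(\mu)<\infty$ and $E^\mu[Z_1]=\zeta$.
\end{remark}

\begin{remark}[Sharpness]\label{r:sharp}
(i) Let $\cR=\{e_1,\dots,e_d\}$. Let $\Omega=\R^\Z$ carry i.i.d.\ Cauchy coordinates, let every $T_{e_i}$ be the left shift, and take $g=\w_1-\w_0\in\bigcap_{p<1}L^p$. Then $\log\cZ_n(x)=\w_n-\w_0+\log P(X_n=x)$, so the limit in probability is finite. But $H_1(\mu)<\infty$ makes $\mu_0\ll\P$ shift-invariant. Hence $\mu_0=\P$, and the right side of \eqref{main} is $-\infty$. For $d=1$ this is a local potential in an i.i.d.\ environment.

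(ii) Under (I) alone the limit need not be almost sure. Take $\cR=\{e_1,e_2\}$ and $g(\w,z)=\w_z\le0$ with mean $-\infty$. Then $\log\cZ_n(x_n)\le\w_{x_n}$, and $\liminf n^{-1}\w_{x_n}=-\infty$ a.s.

(iii) Take $\cR=\{e_1,\dots,e_d\}$ and $g(\w,z)=\w_z-\w_0$, with i.i.d.\ coordinates and $\P(\w_0>t)=t^{-\alpha}$ for $t\ge1$, where $1<\alpha<d-1$. Then $g\in L^1$ and $\Lambda_1(g,\cdot)\le0$. The largest weight at an endpoint of an $n$-step path has order $n^{(d-1)/\alpha}$, so the point-to-level free energy is $+\infty$. The point-to-level formula thus fails where \eqref{main} holds.
\end{remark}

The lower bound on the supremum comes from chaining polymer measures between points that see the same law of the environment. This produces exactly invariant measures without any passage to a limit.

\begin{proof}[Proof that the supremum in \eqref{main} is at least $\Lambda_\ell(g,\zeta)$]
Let $v=k\hat\xi$ be regular, fix $m\ge1$ and $c>0$, and put $n=mk$. Given $\w$, choose independently for each $j\ge0$ a path from $Y_{jm}$ to $Y_{(j+1)m}$, with probability proportional to its term in the sum defining $G^c(Y_{jm},Y_{(j+1)m})$. Concatenate these paths. Let $X_i$ be the spatial positions, $Z_i$ the steps, and $\eta_i=(T_{X_i}\w,Z_{i+1,i+\ell})$.

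The sequence $(\eta_i)_{i\ge n}$ is built from $T_{mv}\w$ as $(\eta_i)_{i\ge0}$ is built from $\w$, so the two have the same law. Let $I$ be independent and uniform on $\{0,\dots,n-1\}$. Let $\mu$ be the law of $\eta_I$, and $q$ the conditional law of $Z_{I+\ell+1}$ given $\eta_I$. Since $\eta_{I+1}$ also has law $\mu$, the kernel $q$ fixes $\mu$. We have $\mu_0\ll\P$ because the countably many translates of a null set are null. The bounded vector $X_n-X_0-n\xi$ is the spatial part of $\psi\circ T_{mv}-\psi$, so Lemma \ref{l:mean} gives $E^\mu[Z_1]=\xi$.

Let $\cH$ denote conditional Shannon entropy. As $\eta_I$ is a function of $(I,\w,Z_{1,I+\ell})$,
\[
\log|\cR|-H(\mu,q)=\cH(Z_{I+\ell+1}\,|\,\eta_I)\ge\frac1n\sum_{j=\ell}^{n+\ell-1}\cH(Z_{j+1}\,|\,\w,Z_{1,j})=\frac1n\cH(Z_{1,n}\,|\,\w).
\]
The last step holds because the summand is $n$-periodic in $j$, by the conditional independence of the blocks. Let $\mathcal E$ be the minimum in the exponent of $G^c$ for the first block. Then $\mathcal E\le\sum_{i<n}(g\wedge c)(\eta_i)$, and the Gibbs form of the block law gives
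\[
\E G^c(Y_0,Y_m)=\mathbf E\,\mathcal E+\cH(Z_{1,n}\,|\,\w)-n\log|\cR|\le n\big(E^\mu[g\wedge c]-H_\ell(\mu)\big).
\]
Let $c\to\infty$ by monotone convergence and maximize over $m$. The supremum in \eqref{main} at velocity $\xi$ is therefore at least $\gamma(v)/k$.

If $\hat\zeta=\sum t_iv_i$ with $v_i=k_i\hat\xi_i$ regular, mix the resulting measures with the weights $t_ik_i$, which sum to one. Convexity of $H_\ell$ and \eqref{Lam} finish the proof.
\end{proof}

For the opposite inequality we may assume that $\Lambda$ is finite. Fix $h\in\R^{d+1}$ \emph{tangent at} $\zeta$, meaning that $\Lambda(y)\le h\cdot y$ on $\cC$ with equality at $\hat\zeta$. Section \ref{s:cor} needs some extra generality. Call a $\sigma$-algebra $\kA\subset\kS$ \emph{admissible} if $T_z^{-1}\kA\subset\kA$ for $z\in\cR$, and $A$ and all $g(\cdot,z_{1,\ell})$ are $\kA$-measurable. For Theorem \ref{t:main} take $\kA=\kS$.

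The next lemma replaces a uniform shape theorem, which can fail here.

\begin{lemma}\label{l:good}
For each $\e>0$ there are events $\Omega_n\in\kA$ with $\P(\Omega_n)\to1$ such that
\[
G(0,y)\le h\cdot y+\e n\quad\text{whenever }y=(x,n)\in\cS,\ \w\in\Omega_n\text{ and }T_x\w\in\Omega_n.
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that $\B(\hat\zeta,2\delta)\subset\cC$ and $\Lambda(u)\ge h\cdot u-\e/4$ on this ball. Cover $\cU_0\times\{1\}$ by finitely many balls $\B(a,\delta)$ with centers in that set. Each $\B(a+\hat\zeta,\delta)$ lies in $\cC$. The sets
\[
D_n^a=\hG\cap n\B(a+\hat\zeta,\delta)\quad\text{and}\quad D_n=\hG\cap n\B(\hat\zeta,2\delta)
\]
have comparable cardinalities. Let $\Omega_n$ be the event that, for every $a$,
\begin{itemize}
\item fewer than $|D_n^a|/2$ points $u\in D_n^a$ have $G(0,u)>h\cdot u+\e n/2$, and
\item fewer than $|D_n^a|/2$ points $u\in D_n$ have $G(0,u)<h\cdot u-\e n/2$.
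\end{itemize}
By \eqref{unif} and Markov's inequality, $\P(\Omega_n)\to1$.

Given $y$, pick $a$ with $y/n\in\B(a,\delta)$, so that $D_n^a-y\subset D_n$. If $\w$ and $T_x\w$ lie in $\Omega_n$, some $u\in D_n^a$ satisfies both $G(0,u)\le h\cdot u+\e n/2$ and $G(y,u)\ge h\cdot(u-y)-\e n/2$. Apply \eqref{super}.
\end{proof}

\begin{proposition}\label{p:up}
Let $\kA$ be admissible. Let $\mu$ be a probability measure on $(\Omega,\kA)\times\cR^\ell$ with $\mu_0\ll\P$ on $\kA$ and $Z_1\in\cR_0$ a.s. Let $q$ be an $\kA$-measurable kernel that fixes $\mu$. Then for all $c>0$,
\[
E^\mu[g\wedge c]-H(\mu,q)\le h\cdot E^\mu[\hat Z_1].
\]
\end{proposition}

\begin{proof}
We may assume $g\wedge c\in L^1(\mu)$. Run the stationary Markov chain $\eta_k=(T_{X_k}\w,Z_{k+1,k+\ell})$ with marginal $\mu$ and kernel $q$. Put $L_k=\log(|\cR|\,q(\eta_k,Z_{k+\ell+1}))$. Given $\w$, a string $z_{1,n+\ell}$ has probability at most $|\cR|^{-n}e^{\sum_{k<n}L_k}$. Summing over strings and then over endpoints gives
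\begin{equation}\label{com}
\mathbf E\Big[\cZ_n(X_n)^{-1}\exp\sum_{k<n}\big(g(\eta_k)-L_k\big)\Big]\le|\cR|^\ell(2Mn+1)^d.
\end{equation}
The variables $\Phi_k=(g\wedge c)(\eta_k)-L_k-h\cdot\hat Z_{k+1}$ are stationary and integrable. Both $\w$ and $T_{X_n}\w$ have law $\mu_0$, and $\mu_0(\Omega_n)\to1$ by absolute continuity. By \eqref{com}, \eqref{A} and Lemma \ref{l:good}, with probability tending to one,
\[
\sum_{k<n}\Phi_k\le\log\cZ_n(X_n)-h\cdot(X_n,n)+\e n\le A(T_{X_n}\w)+2\e n\le3\e n.
\]
By the ergodic theorem $n^{-1}\sum_{k<n}\Phi_k$ converges a.s.\ to a limit with mean $\mathbf E\Phi_0$. This limit is a.s.\ at most $3\e$. Hence $\mathbf E\Phi_0\le0$, which is the claim.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{t:main}]
Since $\cU_0$ is a face, $E^\mu[Z_1]=\zeta$ forces $Z_1\in\cR_0$ a.s. Proposition \ref{p:up} then bounds the supremum in \eqref{main} by $h\cdot\hat\zeta=\Lambda_\ell(g,\zeta)$.
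\end{proof}

\section{Continuity under truncation in the directed i.i.d.\ case}\label{s:tr}

In this section the environment is i.i.d., $g$ is local, $0\notin\cU$ and $\zeta\in\ri\cU_0$. So the standing hypothesis asks only that $g^-\in L^1$ or that $\cR_0$ not lie on a line through the origin. When $\Gamma$ is separable metric with its Borel $\sigma$-algebra, let $H_\ell^{**}\le H_\ell$ be the lower semicontinuous regularization of $H_\ell$ in the weak topology.

\begin{theorem}\label{t:tr}
{\rm(a)} If $g$ is bounded above, then $\Lambda_\ell(g\vee(-b),\zeta)\to\Lambda_\ell(g,\zeta)$ as $b\to\infty$.

{\rm(b)} For separable metric $\Gamma$, formula \eqref{main} remains valid with $H_\ell^{**}$ in place of $H_\ell$.
\end{theorem}

Fix $\mathbf u\in\Z^d$ with $\mathbf u\cdot z\ge1$ on $\cR$. The \emph{level} of $x$, or of $(x,n)$, is $\lev x=\mathbf u\cdot x$. Let $\kS_{[s,t]}$ be generated by the coordinates with levels in $[s,t]$. Let $\cG_0$ be the group generated by $\cR_0$. For an event $B$ put
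\[
B^{(n)}=\bigcup\big\{T_x^{-1}B:\ x\in\cG_0,\ \lev x=0,\ |x|\le n\big\}.
\]

\begin{lemma}\label{l:rare}
Given $K,\e>0$, there is $\e_0>0$ such that the following holds for all $n\ge1$. If $B$ depends only on $\{\w_x:|x|\le Kn\}$ and $\P(B^{(n)})\le\e_0$, then $\mu_0(B)\le\e$ for every $\mu$ with $H_\ell(\mu)<\infty$ and $E^\mu[Z_1]=\zeta$.
\end{lemma}

\begin{proof}
Tile $\Z^d$ by cubes of side $n$. For a cube $Q$, let $B_{Q,t}$ be the event that $T_x\w\in B$ for some $x\in Q\cap\cG_0$ of level $t$. Its probability is at most $\e_0$. There is an integer $L'$, independent of $n$, such that these events are independent when their levels are at least $L=L'n$ apart.

Fix $0\le j<L$. For an $\cR_0$-path from the origin, let $Q_i$ be the cube containing its first point of level at least $j+iL$. There are at most $C^I$ possible sequences $(Q_i)_{0\le i<I}$, with $C$ independent of $n$. The probability that for one of them at least $\e'I$ of the events $B_{Q_i,j+iL}$ occur is at most $(2C)^I\e_0^{\e'I}$. This is summable in $I$ when $\e_0$ is small.

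A path visits each level at most once. Summing over $j$, we find that $\P$-a.s.\ every $\cR_0$-path has upper frequency of visits to $B$ at most $\e'\max_z\lev z$. Choose $\e'$ to make this equal to $\e$. The bound also holds $\mu_0$-a.s., and a stationary chain with marginal $\mu$ has mean frequency $\mu_0(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tr}]
Part (a). All of $G,\cZ_n,A$ refer to $g$, and $h$ is tangent at $\zeta$ for $g$. Choose $r$ so that $A$ is $\kS_{[-r,r]}$-measurable, and so that $G(0,(x,n))$ and $\cZ_n(x)$ are $\kS_{[-r,\lev x+r]}$-measurable. Fix $s\in\cS$ with $\lev s>2r$. For $a>0$ define
\begin{align*}
O^-&=\big\{\P(G(-s,0)\ge-a\mid\kS_{[-r,r]})\ge3/4\big\},\\
O^+&=\big\{\P(G(0,s)-A\ge-a\mid\kS_{[-r,r]})\ge3/4\big\}.
\end{align*}
These events depend on a fixed finite set of coordinates, and their probabilities tend to one as $a\to\infty$. For $\delta>0$, let $B_n$ be the event that $\w\in O^-$ and that some $y=(x,n)\in\cS$ has $T_x\w\in O^+$ and $\log\cZ_n(x)\ge h\cdot y+\delta n$. It depends only on coordinates within distance $O(n)$ of the origin.

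\emph{Step 1: $\P(B_n^{(n)})\to0$.} Lift the translations in the definition of $B_n^{(n)}$ to points $u\in\hG$ with $|u|\le Cn$. Then $B_n^{(n)}$ is a finite union of events $E_{u,w}\in\kS_{[-r,\lev w+r]}$, which say that $T_u\w$ satisfies the conditions above with $y=w-u$. Order the pairs by increasing $\lev w$ and make the events disjoint in that order. This preserves their measurability.

Take a small ball $\B\subset\cC$ around $\hat\zeta$ on which $\Lambda(y)\ge h\cdot y-\delta/8$. For large $n$ there is a net in $\hG$, of cardinality bounded in $n$, which contains for each pair $(u,w)$ points $u^-,w^+$ with $u-s-u^-\in n\B$ and $w^+-w-s\in n\B$.

Condition on $\kS_{[-r,\lev w+r]}$. On $E_{u,w}$, each of the events
\[
G(u-s,u)\ge-a,\qquad G(w,w+s)-A\circ T_w\ge-a
\]
has conditional probability at least $3/4$. The variables $G(u^-,u-s)$ and $G(w+s,w^+)$ are independent of the conditioning. By \eqref{unif}, with probability tending to one uniformly, each is at least the product of $h$ with its displacement, minus $\delta n/4$. So for large $n$ all four bounds hold with conditional probability at least $1/4$. By \eqref{super} and \eqref{A} they imply
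\[
G(u^-,w^+)\ge h\cdot(w^+-u^-)+\delta n/4.
\]
Hence $\P(B_n^{(n)})$ is at most four times the probability that this inequality holds for one of boundedly many pairs $(u^-,w^+)$. The vectors $(w^+-u^-)/n$ stay in a compact subset of $\cC$, so that probability tends to zero by \eqref{unif}.

\emph{Step 2.} Write $g_b=g\vee(-b)$. The free energies $\Lambda_\ell(g_b,\zeta)$ decrease in $b$ and are at least $h\cdot\hat\zeta$. Suppose they all exceed $h\cdot\hat\zeta+3\delta$. By Theorem \ref{t:main}, for each $b$ there is a stationary chain $(\mu,q)$ with $\mu_0\ll\P$ and velocity $\zeta$ for which
\[
\Phi_k=g_b(\eta_k)-L_k-h\cdot\hat Z_{k+1}
\]
has mean at least $3\delta$. Here $L_k$ is as in \eqref{com}.

Since $g$ is bounded above and $t\log^2t$ is bounded on $(0,1]$, we have $\mathbf E(\Phi_0^+)^2\le C$ uniformly in $b$. By the Cauchy--Schwarz inequality, $\mathbf P(\sum_{k<n}\Phi_k\ge2\delta n)\ge\delta^2/C$. Also $E^\mu[g_b]\ge h\cdot\hat\zeta$, which gives $\mu(g<-b)\le C'/b$. So outside probability $C'n/b$ we have $g(\eta_k)=g_b(\eta_k)$ for all $k<n$. Together with \eqref{com} this yields
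\[
\delta^2/C\le\mu_0(B_n)+\mu_0(\Omega\setminus O^-)+\mu_0(\Omega\setminus O^+)+C'n/b+C''n^de^{-\delta n}.
\]
Choose $a$ large, then $n$, then $b$. By Lemma \ref{l:rare} and Step 1 the right side becomes arbitrarily small, a contradiction.

Part (b). For bounded local potentials this is \cite[Theorem 5.3]{RS}. So if $E^\mu[Z_1]=\zeta$,
\[
E^\mu[g\wedge c]-H_\ell^{**}(\mu)\le\Lambda_\ell\big((g\wedge c)\vee(-b),\zeta\big).
\]
By part (a) the right side tends to $\Lambda_\ell(g\wedge c,\zeta)\le\Lambda_\ell(g,\zeta)$. The opposite inequality follows from Theorem \ref{t:main} and $H^{**}_\ell\le H_\ell$.
\end{proof}

\section{Correctors and the structure of maximizers}\label{s:cor}

From now on $\ell=1$, $\P$ is ergodic, $g\in L^1$, $\zeta\in\ri\cU$ and $\Lambda_1(g,\zeta)<\infty$. In particular $A=0$.

If $H_1(\mu)<\infty$, then $T_{Z_1}\w$ has law $\mu_0$. Conversely, under this condition the kernel $q((\w,z_1),z)=\mu(z\,|\,T_{z_1}\w)$ fixes $\mu$. It is optimal, because $\cH(Z_2\,|\,\w,Z_1)\le\cH(Z_2\,|\,T_{Z_1}\w)$. Thus a finite entropy equals
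\begin{equation}\label{H1}
H_1(\mu)=E^\mu\log\big(|\cR|\,\mu(Z_1\,|\,\w)\big).
\end{equation}
A \emph{maximizer} is a measure $\mu$ with $E^\mu[Z_1]=\zeta$ and $\sup_cE^\mu[g\wedge c]-H_1(\mu)=\Lambda_1(g,\zeta)$. It has $\mu_0\ll\P$ and $g\in L^1(\mu)$.

A function $F:\Omega\times\cR\to\R$ is a \emph{cocycle} if, a.s., the sum $\sum_kF(T_{x_k}\w,z_{k+1})$ along a path depends only on its endpoints $x,y$. Write $F(x,y)$ for this sum. Any two points of $\cG$ have a common descendant, so $F(x,y)$ extends additively to all $x,y\in\cG$. Let $\mathcal K_0$ be the class of integrable cocycles with $\E F(\cdot,z)=0$ for all $z$.

\begin{theorem}\label{t:cor}
Let $h$ be tangent at $\zeta$ and let $\kA$ be admissible.

{\rm(a)} There is an $\kA$-measurable $F\in\mathcal K_0$ such that
\[
\pi(\w,z)=|\cR|^{-1}e^{g(\w,z)-h\cdot\hat z+F(\w,z)}
\]
satisfies $\sum_z\pi(\w,z)\le1$ a.s. Moreover
\begin{equation}\label{dual}
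\Lambda_1(g,\zeta)=\min_{\theta\in\R^d,\,F'\in\mathcal K_0}\Big\{\esssup_\w\,\log\sum_{z\in\cR}|\cR|^{-1}e^{g(\w,z)+\theta\cdot z+F'(\w,z)}-\theta\cdot\zeta\Big\}.
\end{equation}

{\rm(b)} If $\mu$ is a maximizer, then $\rho=d\mu_0/d\P>0$ and $\mu(z\,|\,\w)=\pi(\w,z)$, $\P$-a.s.
\end{theorem}

\begin{proof}
Part (a). Let $\mathcal D$ be the set of $u\in L^1(\Omega,\kA,\P)^\cR$ for which some $\kA$-measurable $F\in\mathcal K_0$ gives $\sum_ze^{u+F}\le1$ a.s. This set is nonempty and convex.

It is also closed. Let $u_j\to u$ in $L^1$ and a.s., with associated cocycles $F_j$. These are centered and satisfy $F_j\le-u_j$, so they are bounded in $L^1$. By Koml\'os's theorem, Ces\`aro means of a subsequence converge a.s.\ to an integrable cocycle $F$. By convexity $\sum_ze^{u+F}\le1$. Fatou's lemma, applied to the means of $-u_j-F_j\ge0$, gives $\E F(\cdot,z)\ge0$. Hence $F-\E F\le F$ belongs to $\mathcal K_0$, and $u\in\mathcal D$.

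Suppose $u_0=g-h\cdot\hat z-\log|\cR|$ is not in $\mathcal D$. By the Hahn--Banach theorem there is a bounded $\kA$-measurable $f$ with
\[
\E\sum_zfu_0>\sup_{u\in\mathcal D}\E\sum_zfu.
\]
As $\mathcal D$ is stable under subtraction of nonnegative functions, $f\ge0$. Normalize $f$ so that $\mu=f\,\P$ is a probability measure on $(\Omega,\kA)\times\cR$. The set $\mathcal D$ is also stable under addition of $\varphi\circ T_z-\varphi$ for bounded $\kA$-measurable $\varphi$. So $T_{Z_1}\w$ has law $\mu_0$ on $\kA$.

Let $q(\w,z)=\mu(z\,|\,\w)$. The functions $\log((1-\e)q+\e/|\cR|)$ lie in $\mathcal D$, so $E^\mu[u_0]>E^\mu[\log q]$. This contradicts Proposition \ref{p:up} for the kernel $q(T_{z_1}\w,z)$ and large $c$. Thus $u_0\in\mathcal D$.

Writing $h=(-\theta,\kappa)$, we have found a pair for which the braces in \eqref{dual} are at most $\kappa-\theta\cdot\zeta=\Lambda_1(g,\zeta)$. Conversely, if the essential supremum for a pair $(\theta,F')$ is $\kappa$, iteration gives $\log\cZ_n(x)+\theta\cdot x+F'(0,x)\le n\kappa$. Take expectations and use \eqref{fatou}.

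Part (b). From $\pi\le1$ we get $F^+\in L^1(\mu)$. For $t>0$, \eqref{fatou} gives $\Lambda_1(-tF,\zeta)\le0$. Theorem \ref{t:main} for the potential $-tF$ then gives $-tE^\mu[F]\le\log|\cR|$. Hence $E^\mu[F]\ge0$. With $q(\w,z)=\mu(z\,|\,\w)$,
\[
E^\mu\log(q/\pi)=H_1(\mu)-E^\mu[g]+h\cdot\hat\zeta-E^\mu[F]=-E^\mu[F]\le0.
\]
Since $\sum_z\pi\le1$, this forces $q=\pi>0$, $\mu_0$-a.s. Invariance gives $\rho(T_z\w)\ge\rho(\w)\pi(\w,z)$. So $\{\rho>0\}$ is invariant up to null sets, and it has full measure.
\end{proof}

\section{Maximizers for the directed polymer}\label{s:max}

Keep the assumptions of Section \ref{s:cor}. In addition let the environment be i.i.d., let $g(\w,z)=g(\w_0,z)$, and let $\cR$ be directed and contain two linearly independent vectors. This includes the setting of \cite[Section 6]{RS}. Let $\kS^+$ be generated by the coordinates of level $\ge0$, $\kS^-$ by those of level $<0$, and $\mathcal F_n=\kS_{[-n,n-1]}$.

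Put $\lambda(\theta)=\log\sum_z|\cR|^{-1}\E e^{g(\w_0,z)+\theta\cdot z}$. If $\lambda$ is finite, there is $\theta$ with $\nabla\lambda(\theta)=\zeta$, and the weights
\begin{equation}\label{wts}
w(\w,z)=|\cR|^{-1}e^{g(\w_0,z)+\theta\cdot z-\lambda(\theta)}
\end{equation}
do not depend on the choice of $\theta$. Let $\cZ_N^+$ be the sum of $\prod_kw(T_{x_k}\w,z_{k+1})$ over $N$-step paths that start at $0$, and $\cZ_N^-$ the same sum over paths that end at $0$. The variables
\[
W_n^\pm=\E[\cZ_N^\pm\,|\,\mathcal F_n],\qquad N\ge n,
\]
do not depend on $N$ and form nonnegative martingales with limits $W^\pm_\infty$. If all steps have level one, then $W_n^\pm=\cZ_n^\pm$ are the usual normalized partition functions. \emph{Weak disorder holds at} $\zeta$ if $\lambda$ is finite and both $W_\infty^\pm>0$ a.s.

\begin{theorem}\label{t:max}
Formula \eqref{main} has a maximizer if and only if weak disorder holds at $\zeta$. In that case $\Lambda_1(g,\zeta)=\lambda(\theta)-\theta\cdot\zeta$, and the unique maximizer is
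\begin{equation}\label{mumax}
\mu(d\w,z)=W_\infty^-(\w)\,w(\w,z)\,W_\infty^+(T_z\w)\,\P(d\w).
\end{equation}
\end{theorem}

\begin{remark}
Consider simple random walk in $m$ space dimensions and one time dimension, at zero spatial velocity. Let $g=\beta\w_0$ with $\beta>0$ and $\w_0$ nonconstant with all exponential moments. By reflection, both conditions $W_\infty^\pm>0$ reduce to the usual notion of weak disorder. For $m=1,2$ it never holds \cite{CSY}, so there is no maximizer at any temperature. For $m\ge3$ and $\w_0$ bounded above it holds exactly for $\beta\le\beta_c$, the critical value included \cite{JL}. These are then exactly the values of $\beta$ with a maximizer.
\end{remark}

We use the equations
\begin{equation}\label{rec}
V^+=\sum_zw(\w,z)\,V^+\circ T_z,\qquad V^-=\sum_zw(T_{-z}\w,z)\,V^-\circ T_{-z}.
\end{equation}
The next lemma is a form of the standard characterization of weak disorder in \cite[Proposition 3.1]{CY}.

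\begin{lemma}\label{l:rec}
If $V^\pm\ge0$ are $\kS^\pm$-measurable, have mean one and solve \eqref{rec}, then $V^\pm=W_\infty^\pm$. In weak disorder, $W_\infty^\pm$ are such solutions.
\end{lemma}

\begin{proof}
Iterate \eqref{rec} $n$ times. In each term the shifted copy of $V^\pm$ is independent of $\mathcal F_n$ and the path weight jointly. So $\E[V^\pm\,|\,\mathcal F_n]=W_n^\pm$, and we let $n\to\infty$.

For large $n$, decomposing along the step at the origin gives \eqref{rec} with $W_n^\pm$ on the left and $W^\pm_{n-\lev z}$ on the right. So $W_\infty^\pm$ solve \eqref{rec}. If they are positive, the first part applied to $W_\infty^\pm/\E W_\infty^\pm$ shows that their means are one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
\emph{Sufficiency.} The three factors in \eqref{mumax} are independent. So $\mu$ is a probability measure with velocity $\nabla\lambda(\theta)=\zeta$, and $g^-\in L^1(\mu)$. By \eqref{rec}, both $\w$ and $T_{Z_1}\w$ have law $W_\infty^-W_\infty^+\,\P$. Furthermore
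\[
\log\big(|\cR|\,\mu(z\,|\,\w)\big)=g+\theta\cdot z-\lambda(\theta)+\Delta,\qquad\Delta=\log W^+_\infty\circ T_z-\log W_\infty^+.
\]
Here $\Delta^+\le C+g^-$, so $E^\mu[\Delta]=0$ by Lemma \ref{l:mean}. Then \eqref{H1} gives $E^\mu[g]-H_1(\mu)=\lambda(\theta)-\theta\cdot\zeta$. On the other hand $\E\cZ_n(x)\le e^{n\lambda(\theta)-\theta\cdot x}$, so Jensen's inequality and \eqref{fatou} give $\Lambda_1(g,\zeta)\le\lambda(\theta)-\theta\cdot\zeta$. By Theorem \ref{t:main}, $\mu$ is a maximizer.

\emph{Necessity and uniqueness.} Let $\mu$ be a maximizer, with $\rho=d\mu_0/d\P$ and $q(\w,z)=\mu(z\,|\,\w)$. We show that $\rho$ is the product of a function of the past and a function of the future.

\emph{Step 1: two correctors.} The $\sigma$-algebra $\kS^+$ is admissible. By Theorem \ref{t:cor}, $\rho>0$ a.s., and for an $\kS^+$-measurable cocycle $F_+$,
\begin{equation}\label{qf}
q(\w,z)=|\cR|^{-1}e^{g(\w,z)-h\cdot\hat z+F_+(0,z)}.
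\end{equation}
Now reverse the walk: use the steps $-\cR$ and the potential $\check g(\w,-z)=g(T_{-z}\w,z)$. Its partition function at $-x$ is $\cZ_n(x)\circ T_{-x}$, so its free energy at $-\xi$ is $\Lambda_1(g,\xi)$. For this model $\kS^-$ is admissible.

Let $\check\mu$ be the law of $(T_{Z_1}\w,-Z_1)$ under $\mu$, with conditional step law $\check q$. Its $\Omega$-marginal is $\mu_0$, and
\begin{equation}\label{rev}
\rho(\w)\,q(\w,z)=\rho(T_z\w)\,\check q(T_z\w,-z).
\end{equation}
Take logarithms and integrate against $\mu$. By Lemma \ref{l:mean} and \eqref{H1}, $\check\mu$ has the same entropy as $\mu$. It also has the same energy, so it is a maximizer for the reversed model at $-\zeta$. Apply Theorem \ref{t:cor} with the spatial part of $h$ negated. This gives an $\kS^-$-measurable cocycle $F_-$ with
\begin{equation}\label{qb}
\check q(\w,-z)=|\cR|^{-1}e^{g(T_{-z}\w,z)-h\cdot\hat z+F_-(0,-z)}.
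\end{equation}
Substituting into \eqref{rev} and using additivity,
\begin{equation}\label{split}
\log\rho\circ T_y-\log\rho\circ T_x=F_+(x,y)+F_-(x,y),\qquad x,y\in\cG.
\end{equation}

\emph{Step 2: the density factors.} Since $\cG$ has rank at least two, it contains a point $a\ne0$ of level zero. Computing $F_\pm(0,a)$ through a common descendant, or a common ancestor, shows that it is $\kS^\pm$-measurable.

Write $\w=(\alpha,\beta)$ for the coordinates of negative and of nonnegative level. The shift $T_a$ acts on $\alpha$ and $\beta$ separately. With an independent copy $(\alpha',\beta')$, form the cross-ratio
\[
\Psi=\frac{\rho(\alpha,\beta)\,\rho(\alpha',\beta')}{\rho(\alpha,\beta')\,\rho(\alpha',\beta)}.
\]
By \eqref{split}, $T_a$ multiplies $\rho$ by a function of $\alpha$ times a function of $\beta$. These factors cancel in $\Psi$. So $\Psi$ is invariant under the simultaneous shift of its four arguments, which is a Bernoulli shift, and $\Psi$ is a.s.\ constant. Exchanging $\alpha$ and $\alpha'$ inverts $\Psi$, so the constant is one.

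Fixing a typical $(\alpha',\beta')$ gives $\rho=V^-V^+$ with positive $\kS^\pm$-measurable $V^\pm$. By independence $\E V^-\,\E V^+=\E\rho=1$. Normalize both means to one.

\emph{Step 3: identification.} By \eqref{split} we can define an additive, shift-covariant function
\[
D(x,y)=F_+(x,y)-\log\frac{V^+\circ T_y}{V^+\circ T_x}=-F_-(x,y)+\log\frac{V^-\circ T_y}{V^-\circ T_x}.
\]
The variable $D(0,a)$ is measurable for both $\kS^+$ and $\kS^-$, hence constant. For $x\in\cG$ it follows that
\[
D(a,a+x)-D(0,x)=D(x,x+a)-D(0,a)=0.
\]
So $D(0,x)$ is $T_a$-invariant, hence constant. By additivity $D(0,x)=\theta'\cdot x$ for some $\theta'\in\R^d$.

Define $\theta,\kappa$ by $\theta\cdot z-\kappa=\theta'\cdot z-h\cdot\hat z$, and let $w=|\cR|^{-1}e^{g+\theta\cdot z-\kappa}$. Then \eqref{qf} and \eqref{qb} read
\[
q(\w,z)=w(\w,z)\frac{V^+\circ T_z}{V^+},\qquad\check q(\w,-z)=w(T_{-z}\w,z)\frac{V^-\circ T_{-z}}{V^-}.
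\]
Summing over $z$ gives \eqref{rec}. Taking expectations there gives $\sum_z\E w(\cdot,z)=1$, that is, $\lambda(\theta)=\kappa<\infty$. Now $\mu$ has density $V^-\,w\;V^+\circ T_z$, and its velocity is $\zeta=\nabla\lambda(\theta)$. So $w$ is the weight \eqref{wts}. By Lemma \ref{l:rec}, $W_\infty^\pm=V^\pm>0$. Thus weak disorder holds and $\mu$ is given by \eqref{mumax}.
\end{proof}

\appendix
\section{Two elementary lemmas}

\begin{lemma}\label{l:lat}
Let $v_1,\dots,v_r\in\cS$ span the linear span of $\cC$. There is a finite $\cS'\subset\cS$ with the following property. If $y_n\in\hG$ and $y_n/n\to\sum_it_iv_i$ with all $t_i>0$, then $y_n=s_n+\sum_im_{i,n}v_i$ with $s_n\in\cS'$ and integers $m_{i,n}$ satisfying $m_{i,n}/n\to t_i$. In particular, if $y_n\in\hG$ and $y_n/n\to y\in\cC$, then $y_n\in\cS$ for large $n$.
\end{lemma}

\begin{proof}
A basis chosen among the $v_i$ generates a subgroup of finite index in $\hG$. The image of $\cS$ in the finite quotient is a semigroup that generates it, so it is the whole quotient. Let $\cS'\subset\cS$ represent the cosets. Choose $s_n\in\cS'$ so that $y_n-\sum_i\lfloor nt_i\rfloor v_i-s_n$ lies in the subgroup. This vector is $o(n)$, so its integer coordinates in the basis are $o(n)$. For the last claim take the $v_i$ to be the vectors $\hat z$, $z\in\cR_0$.
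\end{proof}

\begin{lemma}\label{l:mean}
If real random variables $X,Y$ have the same law and $(X-Y)^+$ is integrable, then $X-Y$ is integrable with mean zero.
\end{lemma}

\begin{proof}
Let $X_N,Y_N$ be the truncations to $[-N,N]$. The variables $(X_N-Y_N)^\pm$ have equal means and increase to $(X-Y)^\pm$.
\end{proof}

\end{document}
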